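\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathscr{L}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\dn}{\mathbin{\downarrow}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[Nested Lascoux polynomials and Gelfand--Zetlin polytopes]{Nested Lascoux polynomials and grid subdivisions of Gelfand--Zetlin polytopes}
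\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We cut Gelfand--Zetlin polytopes by integer hyperplanes and label each cell by the least common multiple of the characters of its vertices. Every polynomial built from dominant monomials and Demazure--Lascoux operators, in particular every Grothendieck polynomial, is then the weighted Euler characteristic of a union of faces in a product of such polytopes. We also give cancellation-free formulas. This extends a theorem of Presnova and Smirnov on Lascoux polynomials. As an application, we show that all these polynomials are Lascoux positive and prove two conjectures of Setiabrata and St.~Dizier.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a polyhedral description of the polynomials
\begin{equation}\label{eq:nested}
\cL_\bd=\pi_{w_1}\bigl(x^{\lambda^1}\pi_{w_2}\bigl(x^{\lambda^2}\cdots\pi_{w_r}(x^{\lambda^r})\cdots\bigr)\bigr),
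\qquad \bd=(w_1,\lambda^1;\dots;w_r,\lambda^r).
\end{equation}
Here $w_j\in S_n$, the $\lambda^j$ are partitions with at most $n$ parts, and the $\pi_w$ are the Demazure--Lascoux operators, which depend on a parameter $\beta$. We call them \emph{nested Lascoux polynomials}. For $r=1$ they are the polynomials $\cL_{w,\lambda}$ of A.\,Lascoux~\cite{Las}. For $\beta=0$ they are the characters of spaces of sections on Bott--Samelson varieties, studied by V.\,Lakshmibai, P.\,Littelmann, and P.\,Magyar~\cite{LLM}. The family contains the Grothendieck polynomials of all permutations, by work of K.\,M\'esz\'aros, L.\,Setiabrata, and A.\,St.\,Dizier~\cite{MSS} extending a formula of Magyar~\cite{Mag}.

The polyhedral story so far mostly concerns $r=1$. Building on the degeneration of M.\,Kogan and E.\,Miller~\cite{KM}, V.\,Kiritchenko, E.\,Smirnov, and V.\,Timorin~\cite{KST} wrote key polynomials as sums over the integer points of a union $\Gamma_{w,\lambda}$ of faces of the Gelfand--Zetlin polytope $GZ(\lambda)$; see also N.\,Fujita~\cite{Fuj}. Beyond this case, R.\,Liu, M\'esz\'aros, and St.\,Dizier~\cite{LMS} obtained Schubert polynomials with column-convex diagrams from Minkowski sums of such polytopes.

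E.\,Presnova and Smirnov~\cite{PS} passed from key to Lascoux polynomials. They decomposed $GZ(\lambda)$ into cells indexed by enhanced patterns, gave weight zero to some of them, and obtained $\cL_{w,\lambda}$ by summing over $\Gamma_{w,\lambda}$. Recently Smirnov~\cite{Smi} matched their cells of nonzero weight with the set-valued tableaux of A.\,Buch~\cite{Buch}. He also found that the crystal operators of T.\,Yu~\cite{Yu} do not respect incidence of these cells, and asked what should replace that property.

We use a different subdivision. Cut $GZ(\lambda^1)\times\dots\times GZ(\lambda^r)$ by all hyperplanes on which a coordinate is an integer. Let $m(C)$ be the least common multiple of the characters of the vertices of a cell $C$, and put $\ex C=\deg m(C)-\sum_j|\lambda^j|$. We construct a contractible union of faces $\Gamma_\bd$, equal to $\Gamma_{w,\lambda}$ for $r=1$. Our main result is that
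\[
\cL_\bd=\sum_{C\subset\Gamma_\bd}(-1)^{\dim C}(-\beta)^{\ex C}\,m(C)=\sum_{C\subset\Gamma_\bd\text{ critical}}\beta^{\dim C}m(C).
\]
The first sum is an Euler characteristic in the literal sense: it runs over all cells, and no weight is zero. The second runs over an explicit set of cells and has no cancellation.

For $r=1$ the sum can also be reduced to a subcomplex whose cells are Yu's tableaux and on which his crystal operators are incidences. One would like a subdivision in which \emph{every} cell contributes $\beta^{\dim C}m(C)$. We prove that a polyhedral subdivision with this property exists only for $\lambda_2=\dots=\lambda_n$. We do not decide this question for decompositions whose cells need not meet face to face.

Finally, we show that every $\cL_\bd$ is a nonnegative combination of Lascoux polynomials. This was known for $\beta=0$~\cite{LLM}, and for Grothendieck polynomials by M.\,Shimozono and Yu~\cite{SY}. The same method proves two conjectures of Setiabrata and St.\,Dizier~\cite{SS}.

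Several ingredients come from earlier work. The definition of $\Gamma_\bd$ is a continuous version of the standardness condition of~\cite{LLM} and uses the lifts of V.\,Deodhar~\cite{Deo}. Labelling by least common multiples is borrowed from cellular resolutions~\cite{BS}. Our two commutation formulas deform the minuscule case of the Pieri--Chevalley formula~\cite{FL,PR}, and one of them is checked locally, in the spirit of the vertex models of~\cite{BSW}. The poset of set-valued tableaux appears, with the opposite order, in the tableau complexes of~\cite{KMY}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:ex} gives two examples for $n=3$. The constructions and theorems are stated in Section~\ref{sec:main}. We study $\Gamma_\bd$ in Section~\ref{sec:faces}. Section~\ref{sec:euler} proves the Euler characteristic formula and the results for $r=1$. Critical cells and Lascoux positivity are treated in Section~\ref{sec:crit}.

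\section{Preliminaries}\label{sec:prelim}

\subsection{Demazure--Lascoux operators}
Let $R=\ZZ[\beta,x_1,\dots,x_n]$ and $[k]=\{1,\dots,k\}$. Write $x_U=\prod_{i\in U}x_i$ and $w[k]=\{w(1),\dots,w(k)\}$. For sets of equal size, $S\le S'$ means that $|S\cap[l]|\ge|S'\cap[l]|$ for all $l$. Then $v\le w$ in the Bruhat order if and only if $v[p]\le w[p]$ for all $p$. The Demazure product $*$ is the associative product with $w*s_i=\max(w,ws_i)$; it is monotone in both arguments.

Put
\[
\partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad \pi_if=\partial_i\bigl(x_i(1+\beta x_{i+1})f\bigr),\qquad \hat\pi_i=\pi_i-1.
\]
The $\pi_i$ are idempotent, and both the $\pi_i$ and the $\hat\pi_i$ satisfy the braid relations. For a reduced word $w=s_{i_1}\cdots s_{i_l}$ let $\pi_w=\pi_{i_1}\cdots\pi_{i_l}$, and similarly for $\hat\pi_w$. Then $\pi_v\pi_w=\pi_{v*w}$ and $\pi_w=\sum_{v\le w}\hat\pi_v$.

Regarding $c\in R$ as a multiplication operator, we have
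\begin{equation}\label{eq:comm}
\pi_i\,c=s_i(c)\,\pi_i+x_i(1+\beta x_{i+1})\,\partial_i(c),\qquad
\hat\pi_i\,c=s_i(c)\,\hat\pi_i+x_{i+1}(1+\beta x_i)\,\partial_i(c).
\end{equation}
So the $\pi_w$ span the ring $\cH$ generated by $R$ and the $\pi_i$ as a left $R$-module. They form a basis, also after specializing $\beta$, because $\pi_w$ is a nonzero rational multiple of $w$ plus a combination of shorter permutations. The \emph{coefficients} of an operator are taken in this basis.

\subsection{Grothendieck polynomials}\label{ssec:groth}
If $\deg\beta=-1$, then $\cL_\bd$ is homogeneous of degree $|\bd|=\sum_j|\lambda^j|$. We recall why Grothendieck polynomials have the form~\eqref{eq:nested}. They are defined by $\fG_{w_0}=x_1^{n-1}\cdots x_{n-1}$ and $\fG_{vs_i}=\partial_i((1+\beta x_{i+1})\fG_v)$ for $vs_i<v$.

Let $v(k+1)=1$, and let $v'\in S_{n-1}$ be obtained by deleting this entry and standardizing. If $k=n-1$, then $\fG_v=x_{[n-1]}\fG_{v'}$, since $x_{[n-1]}$ commutes with $\partial_1,\dots,\partial_{n-2}$. Moving the entry $1$ to the left gives $\fG_v=x_{[k]}\pi_{k+1}\cdots\pi_{n-1}\fG_{v'}$ in general. Hence $\fG_v=\cL_\bd$ for $r=n-1$ and
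\begin{equation}\label{eq:grdatum}
\lambda^j=(1^{k_j}),\quad k_j=\#\{a<v^{-1}(j): v(a)>j\},\quad w_1=\id,\quad w_{j+1}=s_{k_j+1}\cdots s_{n-j}.
\end{equation}

\subsection{Gelfand--Zetlin polytopes and dual Kogan faces}
The polytope $GZ(\lambda)$ consists of the real arrays $(y_{l,j})_{1\le j\le l\le n}$ with
\[
y_{n,j}=\lambda_j,\qquad y_{l,j+1}\le y_{l-1,j}\le y_{l,j}.
\]
The \emph{character} of an integer point is the monomial in which $x_l$ has exponent $\sum_jy_{l,j}-\sum_jy_{l-1,j}$. In a product of polytopes, characters are multiplied.

A \emph{dual Kogan face} is given by a set of equations $y_{l-1,j}=y_{l,j}$. Its word is obtained by listing the pairs $(l,j)$ lexicographically and writing $s_{l-j}$ for each. Let $\Gamma_{w,\lambda}$ be the union of the dual Kogan faces whose word is a reduced word for $ww_0$. This is the union used in~\cite{PS}, where the rows are numbered from the other end and the words are conjugated by $w_0$.

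\subsection{Columns and lifts}
Let $y\in GZ(\lambda)$, and let $t\in\RR$ differ from all its entries. By interlacing, there is a set $S_y(t)\subset[n]$ with
\[
|S_y(t)\cap[l]|=\#\{j:y_{l,j}>t\}\qquad\text{for all }l.
\]
As $t$ decreases, $S_y(t)$ runs through a sequence $S_1,\dots,S_N$, the \emph{columns} of $y$. For an integer point these are the columns of the corresponding tableau from right to left, together with $\varnothing$ and $[n]$.

A \emph{lift} of $S_1,\dots,S_N$ below $w$ is a sequence $w\ge u_1\ge\dots\ge u_N$ with $u_a[\,|S_a|\,]=S_a$. For a $k$-set $S$, the set $\{u\le w:u[k]=S\}$ is empty or has a greatest element $w\dn S$ (see~\cite{Deo}, or Lemma~\ref{lem:park}). For a sequence $\sigma=(S_1,\dots,S_N)$ put $w\dn\sigma=(\cdots(w\dn S_1)\cdots)\dn S_N$. This is defined exactly when $\sigma$ has a lift below $w$, and it is then the greatest possible $u_N$. It is monotone in $w$. We write $w\dn y$ when $\sigma$ is the sequence of columns of $y$.

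\section{The three-dimensional case}\label{sec:ex}

\subsection{One polytope}
Let $\lambda=(2,1,0)$. The polytope is given by $0\le y_{2,2}\le1\le y_{2,1}\le2$ and $y_{2,2}\le y_{1,1}\le y_{2,1}$. The plane $y_{1,1}=1$ cuts it into two triangular prisms, with $8$, $14$, $9$, $2$ cells of dimensions $0$, $1$, $2$, $3$.

Six cells satisfy $0<y_{2,2}\le y_{1,1}<1$. They cancel in pairs: a cell with $y_{2,2}=y_{1,1}$ has the same label as the neighboring cell with $y_{2,2}<y_{1,1}$. The other $27$ cells form the prism $y_{1,1}\ge1$ with a square attached along an edge. Their weights add up to $\prod_{i<j}(x_i+x_j+\beta x_ix_j)=\cL_{w_0,\lambda}$.

\subsection{Two polytopes}\label{ssec:two}
Let $\bd=(231,(1,1,0);\id,(1,0,0))$. The first factor is a triangle $\Delta$ with vertices $12$, $13$, $23$, and the second is a triangle with vertices $1$, $2$, $3$. Here $\Gamma_\bd=\Delta\times\{1\}\cup[12,23]\times[1,2]$. The sum over its cells is
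\[
x_1(x_1x_2+x_1x_3+x_2x_3+2\beta x_1x_2x_3)+(x_2+\beta x_1x_2)(x_1x_2+x_2x_3+\beta x_1x_2x_3),
\]
which equals $\pi_1\pi_2(x_1^2x_2)$. The edge $[12,23]$ is of the kind that cancelled in the first example, but now it contributes. So for $r>1$ the surviving cells will depend on $\bd$.

\section{The grid subdivision and the main results}\label{sec:main}

\subsection{Cells and labels}\label{ssec:cells}
Put $GZ(\bd)=GZ(\lambda^1)\times\dots\times GZ(\lambda^r)$.

\begin{definition}
A \emph{cell} is a nonempty intersection of the relative interior of a face of $GZ(\bd)$ with a relatively open face of the tiling by unit cubes. Its \emph{label} $m(C)$ is the least common multiple of the characters of its vertices, and $\ex C=\deg m(C)-|\bd|$.
\end{definition}

The closures of the cells form a polyhedral subdivision, the \emph{grid subdivision}. Its vertices are the integer points, as Lemma~\ref{lem:label} shows.

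\begin{definition}
The set $\Gamma_\bd$ consists of the points $(y^1,\dots,y^r)\in GZ(\bd)$ for which all the permutations $u_0=\id$, $u_j=(u_{j-1}*w_j)\dn y^j$ are defined.
\end{definition}

Let $y\in GZ(\lambda)$ and $1\le c\le\lambda_1$. The columns $S_y(t)$ with $c-1<t<c$ form a strictly decreasing chain $\sigma_c(y)$ of sets of size $\lambda'_c$. The points with prescribed chains form a \emph{small cell}. It is a product of open simplices, parametrized by the values of $t$ at which the column changes, and it has dimension $\sum_c(|\sigma_c|-1)$. Its vertices are obtained by selecting one set from each chain.

Given chains $\sigma_{\lambda_1},\dots,\sigma_1$ come from a small cell if and only if the numbers $|S\cap[l]|$ weakly increase along their concatenation. This holds whenever the concatenation has a lift. Small cells of $GZ(\bd)$ are products of small cells of the factors.

With the convention $y_{l-1,l}=0$, we fill the Young diagram of $\lambda$ by the sets
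\[
T_y(j,c)=\{l\ge j:\ (y_{l-1,j},y_{l,j})\cap(c-1,c)\ne\varnothing\}.
\]
The union $U_c$ of the sets in $\sigma_c(y)$ is $\bigcup_jT_y(j,c)$.

\begin{lemma}\label{lem:label}
Every cell $C$ is a union of small cells and has integer vertices. On each of these small cells, $m(C)=\prod x_{U_c}$, the product being over the columns of all the $\lambda^j$.
\end{lemma}

\begin{proof}
On a small cell all comparisons between entries, and between entries and integers, are constant. So it lies in one cell. The filling $T_y$ is constant on $C$, hence so is $\prod x_{U_c}$. This monomial is the least common multiple of the characters of the vertices of any small cell in $C$. The vertices of these small cells are integer points with convex hull $\overline C$. As $C$ lies in a unit cube, they are exactly the vertices of $C$.
\end{proof}

\subsection{Critical and efficient cells}\label{ssec:crit}
Fix a $k$-set $A\subset[n]$. For a $k$-set $S$ put $h(l)=|S\cap[l]|-|A\cap[l]|$. A pair $(S,E)$ with $E\subset[n]\setminus S$ is \emph{admissible} for $A$ if $h\ge0$ and $h(e-1)>0$ for all $e\in E$.

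We attach a chain $\sigma(S,E)$ to such a pair, starting with $\sigma(S,\varnothing)=(S)$. If $E\ne\varnothing$, let $e=\min E$, and let $s<e$ be maximal with $h(s-1)<h(e-1)$. Then
\begin{equation}\label{eq:se}
s\in S\setminus A,\qquad h(l)\ge h(s)=h(e-1)\quad\text{for }s\le l<e.
\end{equation}
Replacing $s$ by $e$ lowers $h$ by one on $[s,e)$, so $(S',E')=(S\setminus s\cup e,\,E\setminus e)$ is admissible. Let $\sigma(S,E)$ be $\sigma(S',E')$ followed by $S$. It is a strictly decreasing chain of $|E|+1$ sets, all at most $A$, with union $S\cup E$.

\begin{construction}\label{con:crit}
Start with $u=\id$. For $j=1,\dots,r$, replace $u$ by $u*w_j$ and go through the columns of $\lambda^j$ from right to left. At a column of height $k$, choose a pair $(S,E)$ admissible for $u[k]$, and replace $u$ by $u\dn\sigma(S,E)$. The chosen chains define a small cell in $\Gamma_\bd$. The cell containing it is called \emph{critical}.
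\end{construction}

For $r=1$ there is a simpler notion, which does not depend on $w$. Borrowing the term from~\cite{PS}, we call a cell of $GZ(\lambda)$ \emph{efficient} if $\lceil y_{l,j+1}\rceil\le y_{l-1,j}$ on it for all $1\le j<l\le n$. This is a closed condition, so the efficient cells form a subcomplex.

Recall that a \emph{set-valued tableau} is a filling by nonempty subsets of $[n]$ such that each selection of one letter per box is semistandard. Its excess is the number of letters minus $|\lambda|$, and $x^T$ is the product of the $x_l$ over all its letters.

\subsection{Main results}

\begin{theorem}\label{thm:faces}
The set $\Gamma_\bd$ is a contractible union of faces of $GZ(\bd)$. For $\bd=(w,\lambda)$ it equals $\Gamma_{w,\lambda}$.
\end{theorem}

\begin{theorem}\label{thm:euler}
For every $\bd$,
\[
\cL_\bd=\sum_{C\subset\Gamma_\bd}(-1)^{\dim C}(-\beta)^{\ex C}\,m(C).
\]
\end{theorem}

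\begin{theorem}\label{thm:crit}
Different choices in Construction~\ref{con:crit} give different critical cells, with $\dim C=\sum|E|$ and $m(C)=\prod x_{S\cup E}$. Moreover,
\[
\cL_\bd=\sum_{C\text{ critical}}\beta^{\dim C}m(C).
\]
\end{theorem}

With $\bd$ as in~\eqref{eq:grdatum}, these theorems describe every Grothendieck polynomial. In that case each factor of $GZ(\bd)$ lies in a unit cube, so the cells are simply the open faces.

\begin{theorem}\label{thm:eff}
The map $y\mapsto T_y$ identifies the efficient cells of $GZ(\lambda)$ with the set-valued tableaux of shape $\lambda$. The cell $C_T$ is a product of simplices, its dimension is the excess of $T$, and $m(C_T)=x^T$. Its faces are obtained by deleting letters from $T$. For every $w$,
\[
\cL_{w,\lambda}=\sum_{C_T\subset\Gamma_{w,\lambda}}\beta^{\dim C_T}m(C_T).
\]
\end{theorem}

\begin{corollary}
The tableaux with $C_T\subset\Gamma_{w,\lambda}$ are exactly those in Yu's rule for $\cL_{w,\lambda}$. If one of Yu's operators $e_i'$, $f_i'$ takes $T$ to $T'$, then one of $C_T$, $C_{T'}$ is a facet of the other.
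\end{corollary}

\begin{proof}
Yu~\cite{Yu} proves that $\cL_{w,\lambda}$ is the generating function of the set-valued tableaux all of whose selections have right key at most $\mathrm{key}(w\lambda)$. For a semistandard tableau this bound is equivalent to having a lift below $w$~\cite{LS,RS}. So Yu's condition says that all vertices of $C_T$ lie in $\Gamma_{w,\lambda}$. Thus his set contains ours, and the two have the same generating function. The second statement holds because $e_i'$ and $f_i'$ add or delete one letter in one box.
\end{proof}

\begin{remark}
The equation $y_{l-1,j}=y_{l,j}$ holds on $C_T$ exactly when $l$ is absent from row $j$ of $T$. By the construction in~\cite{Smi}, the same is true for the cell of~\cite{PS} matched with $T$ there. So Theorem~\ref{thm:eff} recovers the formula of~\cite{PS} for every $w$.
\end{remark}

\begin{theorem}\label{thm:no}
There is a polyhedral subdivision of $GZ(\lambda)$ with integer vertices such that $\cL_{w_0,\lambda}=\sum_C\beta^{\dim C}m(C)$, the sum being over all its cells, if and only if $\lambda_2=\dots=\lambda_n$. Here $m(C)$ is again the least common multiple of the characters of the vertices.
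\end{theorem}

\begin{theorem}\label{thm:pos}
The set of $\ZZ_{\ge0}[\beta]$-combinations of Lascoux polynomials is stable under multiplication by $x_{[k]}$ and by $\varphi_k=x_{[k]}\prod_{i>k}(1+\beta x_i)$, for every $k$. In particular, it contains every $\cL_\bd$.
\end{theorem}

At $\beta=-1$, the statement about $\varphi_k$ is \cite[Conjecture~1.5]{SS}. It is shown there to imply their Conjecture~1.4. That conjecture asserts, among other things, that $x_1^n\cdots x_n^n\,\mathfrak S_w(x_n^{-1},\dots,x_1^{-1};1,\dots,1)$ is a graded nonnegative sum of Lascoux polynomials for every $w\in S_n$.

\section{Lifts and faces}\label{sec:faces}

\subsection{Parking}
We need the greedy description of $w\dn S$, where $|S|=k$. Put car $p$ on spot $w(p)$. The cars $1,\dots,k$ are \emph{descending}: in this order, each takes the highest free spot of $S$ not above its start. The cars $n,n-1,\dots,k+1$ are \emph{ascending}: in this order, each takes the lowest free spot outside $S$ not below its start.

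The same outcome is produced by two \emph{scans}. For the ascending cars, visit $l=1,\dots,n$. The ascending car starting at $l$, if there is one, joins a queue. Then, if $l\notin S$, the largest car of the queue parks at $l$. For the descending cars, visit $l=n,\dots,1$, use the spots of $S$, and serve the smallest car first.

Let $h$ be as in \S\,\ref{ssec:crit} with $A=w[k]$. If $h\ge0$, each queue holds $h(l)$ cars between the spots $l$ and $l+1$, and all cars park. Otherwise $S\not\le w[k]$, and $w\dn S$ is undefined.

\begin{lemma}\label{lem:park}
Suppose $h\ge0$, and let car $p$ park at $u(p)$. Then $u$ is the greatest element of $\{v\le w:v[k]=S\}$.
\end{lemma}

\begin{proof}
Let $p\le k$. The first $p$ cars move down, so $u[p]\le w[p]$. Fix $l$, and take $l'\ge l$ maximal with $S\cap(l,l']\subset u[p]$. Either $l'=n$, or $l'+1$ is a spot of $S$ left free by the first $p$ cars. In both cases none of them has moved from above $l'$ into $[l']$. So for every $v\le w$ with $v[k]=S$,
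\[
|u[p]\cap[l]|=|w[p]\cap[l']|-|S\cap(l,l']|\le|v[p]\cap[l']|-|v[p]\cap(l,l']|=|v[p]\cap[l]|.
\]
Thus $v[p]\le u[p]$. The case $p>k$ follows by conjugating with $w_0$, which exchanges the two kinds of cars.
\end{proof}

Since $[\id,w*s_p]=[\id,w]\cup[\id,w]s_p$, the definition of $\dn$ also gives
\begin{equation}\label{eq:right}
(w*s_p)\dn S=(w\dn S)*s_p\qquad(p\ne k).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:faces}}

\begin{lemma}\label{lem:inv}
On the relative interior of a face of $GZ(\lambda)$, the function $y\mapsto w\dn y$ is either undefined or constant. In the second case it is defined on the boundary of the face, and its values there are at least this constant.
\end{lemma}

\begin{proof}
If $y'$ is close to $y$, the columns of $y$ form a subsequence of those of $y'$. So $w\dn y\ge w\dn y'$ whenever the latter is defined. This reduces the second claim to the first. For the first, it suffices to extend the greatest lift of $y$ to a lift of $y'$, when $y'$ is close to $y$ and in the same open face.

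Let $S,S''$ be consecutive columns of $y$, of sizes $k\le k''$, separated by the value $t$. Then $d(l)=|S''\cap[l]|-|S\cap[l]|$ is the number of $j$ with $y_{l,j}=t$. Cut $[n]$ into intervals after each $l$ with $d(l)=0$. Two entries in the same row or in adjacent rows are comparable on the whole polytope. If they are equal at $y$, they are therefore equal at $y'$. Hence the columns of $y'$ pass from $S$ to $S''$ by changing one or several whole intervals at a time.

Now let $u[k]=S$ and $u''=u\dn S''$. If $d(l)=0$, then
\[
0\le h(l)=|S''\cap[l]|-|u[k'']\cap[l]|\le d(l)=0.
\]
So no car crosses the cut after $l$, and the cars $k+1,\dots,k''$ start above it. Thus $u''$ arises from $u$ by rearranging the cars inside each interval. Perform these rearrangements in the order prescribed by $y'$. The permutations $u'$ so obtained lift the intermediate columns. They decrease, because $|u'[p]\cap[l]|$ equals $|u''[p]\cap[l]|$ or $|u[p]\cap[l]|$, according to whether the interval containing $l$ has been treated or not.
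\end{proof}

\begin{lemma}\label{lem:kogan}
The permutation $w\dn y$ is defined if and only if $y\in\Gamma_{w,\lambda}$.
\end{lemma}

\begin{proof}
Let $\delta$ be the Demazure product of the letters $s_{l-j}$ over all $(l,j)$ with $y_{l-1,j}=y_{l,j}$, in lexicographic order. By the subword property, $y\in\Gamma_{w,\lambda}$ if and only if $\delta\ge ww_0$, that is, $w^{-1}*\delta=w_0$.

Suppose that $(l,j)$ precedes $(l',j')$ and that $|(l-j)-(l'-j')|\le1$. We claim that $y_{l',j'}\le y_{l,j}$. This is clear if $l=l'$. If $l<l'$, then $j'\ge j$ and $l'-1-j'\le l-j$, so $y_{l',j'}=y_{l'-1,j'}\le y_{l,j}$ by interlacing. We may therefore reorder the letters by decreasing $y_{l,j}$, keeping the lexicographic order in case of ties.

Apply the letters in this order to the word $g=w^{-1}(1)\cdots w^{-1}(n)$. The letter $s_a$ puts the entries in places $a$, $a+1$ in decreasing order. Suppose that the greatest lift has reached $u$ at a column $S$ of size $k$. We show by induction that at this moment $g$ lists the cars greater than $k$ in the order of their spots in $u$, followed by $k,\dots,1$.

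Let $S''$, $k''$, $t$, $d$ be as in the previous proof. Run the ascending scan for all cars greater than $k$, using the spots outside $S''$. Put $a=|S\cap[l-1]|$ and $d=d(l-1)$. Just before spot $l$, the first $l-1-a-d$ places of $g$ hold the parked cars, and the next $d$ places hold the queue in decreasing order. The letters of value $t$ with first index $l$ preserve this description:
\begin{itemize}
\item If $l\notin S$, they are $s_{l-a-1},\dots,s_{l-a-d}$. They insert the new car into the queue.
\item If $l\in S$, they are $s_{l-a-2},\dots,s_{l-a-d}$. They act trivially on the sorted queue.
\end{itemize}
At the end $k''-k$ cars are left in the queue. The larger cars have priority, so $u\dn S''$ is defined exactly when the leftover cars are $k'',\dots,k+1$. In that case the induction continues. No later letter touches the last $k''$ places of $g$. Hence $w\dn y$ is defined if and only if the final word is $w_0$.
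\end{proof}

By Lemma~\ref{lem:inv} and monotonicity, $\Gamma_\bd$ is a union of closed faces. Lemma~\ref{lem:kogan} identifies it for $r=1$. Each $\Gamma_{u,\lambda}$ is star-shaped about the vertex $y_{l,j}=\lambda_j$, which lies on every dual Kogan face. Sliding $y^r$ to this vertex, then $y^{r-1}$, and so on, contracts $\Gamma_\bd$ to a point. Theorem~\ref{thm:faces} is proved.

\section{The Euler characteristic formula}\label{sec:euler}

\subsection{Proof of Theorem~\ref{thm:euler}}
By homogeneity we may put $\beta=-1$ in this subsection. We first treat one column.

\begin{lemma}\label{lem:three}
For all $w$ and $k$:
\begin{enumerate}
\item the coefficients of $\pi_wx_{[k]}$ have degree at most one in each variable;
\item the coefficients of $\hat\pi_wx_{[k]}$ are divisible by $x_{w[k]}$;
\item the coefficients of $\pi_w(1-x_{[k]})$ lie in the ideal generated by the $1-x_j$ with $j\in w[k]$.
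\end{enumerate}
\end{lemma}

\begin{proof}
This is clear for $w=\id$. We pass from $w$ to $s_iw>w$ using~\eqref{eq:comm}. The terms $s_i(c)$ have the required properties, so only the terms containing $\partial_i(c)$ need checking. Either $w[k]$ is $s_i$-stable, or it contains $i$ but not $i+1$.

In (1), $\partial_i(c)$ does not involve $x_i$ or $x_{i+1}$. In (2), $\partial_i$ commutes with $x_{w[k]}$ in the stable case. In the other case it commutes with $x_{w[k]\setminus i}$, and~\eqref{eq:comm} supplies the factor $x_{i+1}$. In (3), the factor $1-x_{i+1}$ in~\eqref{eq:comm} suffices if $i\in w[k]$. Otherwise $i,i+1\notin w[k]$, and $\partial_i$ commutes with the generators of the ideal.
\end{proof}

\begin{prop}\label{prop:euler}
For $\beta=-1$ we have
\[
\pi_w\,x_{[k]}=\sum_\sigma(-1)^{|\sigma|-1}\,x_{\cup\sigma}\,\pi_{w\dn\sigma},
\]
where $\sigma$ runs over the nonempty strictly decreasing chains of $k$-sets for which $w\dn\sigma$ is defined, and $\cup\sigma$ is the union of the sets in $\sigma$.
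\end{prop}

\begin{proof}
By Lemma~\ref{lem:three}(1), it suffices to compare the coefficients at the indicator vector of each $U\subset[n]$. After this substitution, the two sides define endomorphisms $\Theta$ and $\Theta'$ of the group $H=\bigoplus_w\ZZ\pi_w$. The elements $\pi_w$ with $w[k]\subset U$, together with the elements $\hat\pi_w$ with $w[k]\not\subset U$, form a basis of $H$ by unitriangularity. By parts (3) and (2) of the lemma, $\Theta$ fixes the former and kills the latter. We check that $\Theta'$ does the same.

For a $k$-set $S$, let $D_S$ be the projection of $H$ that fixes $\pi_u$ when $u[k]=S$ and kills $\hat\pi_u$ when $u[k]\ne S$. Since $\pi_w=\sum_{u\le w}\hat\pi_u$, we have $D_S\pi_w=\pi_{w\dn S}$ if this is defined, and $D_S\pi_w=0$ otherwise. Hence
\[
\Theta'=\sum_{S_1>\dots>S_N,\ \ S_a\subset U}(-1)^{N-1}D_{S_N}\cdots D_{S_1}.
\]
This kills $\hat\pi_w$ when $w[k]\not\subset U$. If $w[k]\subset U$, only chains with $S_1\le w[k]$ act nontrivially on $\pi_w$. Adding or removing $w[k]$ at the start of the chain cancels all of them except the chain $(w[k])$. So $\Theta'\pi_w=\pi_w$.
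\end{proof}

Write each $x^{\lambda^j}$ as the product of the monomials $x_{[k]}$ over the columns of $\lambda^j$, taken from right to left. Move these monomials to the left in~\eqref{eq:nested} one at a time, by Proposition~\ref{prop:euler} and the rule $\pi_u\pi_{w_j}=\pi_{u*w_j}$. At the end use $\pi_u(1)=1$. The result is the sum of $(-1)^{\dim}\prod x_{U_c}$ over the small cells in $\Gamma_\bd$.

By Theorem~\ref{thm:faces}, $\Gamma_\bd$ is a union of cells. The compactly supported Euler characteristic $\chi_c$ is additive. So, by Lemma~\ref{lem:label}, the small cells in a cell $C$ contribute $(-1)^{\dim C}m(C)$ in total. This proves Theorem~\ref{thm:euler}.

\subsection{Proof of Theorem~\ref{thm:eff}}
We have $y_{l,j}\ge c$ if and only if $\max T_y(j,c)\le l$, and $y_{l,j}>c-1$ if and only if $\min T_y(j,c)\le l$. Also, $y_{l-1,j}=y_{l,j}$ if and only if $l$ is absent from row $j$ of $T_y$. So each fiber of $y\mapsto T_y$ is a union of cells with a common label, and it is either contained in $\Gamma_{w,\lambda}$ or disjoint from it.

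The fiber over $T$ lies in a product of open simplices, one of dimension $|T(j,c)|-1$ for each box. It is cut out there by the inequalities $y_{l,j+1}\le y_{l-1,j}$. The rows of $T_y$ weakly increase. By the equivalences above, its columns strictly increase exactly when $y$ lies in an efficient cell.

Let $T$ be a set-valued tableau. Then the inequalities hold automatically, and $T$ determines which of them are equalities. So the fiber is a single cell $C_T$, equal to the whole product of open simplices. Its faces, dimension and label are as claimed, and $\ex C_T=\dim C_T$.

On any other nonempty fiber, some pair $y_{l,j+1}\le y_{l-1,j}$ lies in one open interval $(c-1,c)$. Identify this interval with $\RR$ by an increasing semialgebraic homeomorphism. Translate simultaneously all entries $y_{l',j'}$ in this interval with $j'\le j$. The only conditions affected are the weak inequalities between entries with second indices $j$ and $j+1$, and there is at least one of these. So the allowed translations form a closed ray, and the fiber is homeomorphic to $Z\times[0,\infty)$ for a semialgebraic set $Z$. Its $\chi_c$ is zero, and it contributes nothing in Theorem~\ref{thm:euler}. \qed

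\subsection{Proof of Theorem~\ref{thm:no}}
If $\lambda_2=\lambda_n$, all the entries $y_{l,j+1}$ equal $\lambda_n$. Every cell of the grid subdivision is then efficient, and Theorem~\ref{thm:eff} applies.

Otherwise choose $2\le j<n$ with $M=\lambda_j-\lambda_{j+1}>0$. Consider the face on which $y_{j,j-1}=\lambda_j$ and all other entries, except $p=y_{j-1,j-1}$ and $q=y_{j,j}$, satisfy $y_{l,i}=\lambda_i$. It is the triangle $\lambda_{j+1}\le q\le p\le\lambda_j$. Put $a=\lambda_j-p$, $b=p-q$, $c=q-\lambda_{j+1}$, so that $a+b+c=M$. The character of an integer point of this face is a fixed monomial times $x_{j-1}^{-a}x_j^{-b}x_{j+1}^{-c}$. For a lattice polytope $C$ in the face, we get
\[
\deg m(C)-|\lambda|=M-\min_Ca-\min_Cb-\min_Cc.
\]

In a subdivision with the stated property, this number equals $\dim C$ by homogeneity. So all edges in the face are unit edges of the triangular grid. A convex polygon with such edges is a unit triangle oriented like the face, an opposite unit triangle, a rhombus, or a hexagon. The displayed number is then $1$, $2$, $2$, $3$, respectively. Thus the face is tiled by opposite triangles and rhombi. This is impossible, since it contains $M$ more unit triangles of its own orientation than of the opposite one. \qed

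\section{Critical cells and Lascoux positivity}\label{sec:crit}

\subsection{Proof of Theorem~\ref{thm:crit}}
Call $w$ \emph{Grassmannian} if it increases on $[k]$ and on $[n]\setminus[k]$. For such $w$, both queues are stacks: the car that joined last is served first. Given a pair $(S,E)$ admissible for $w[k]$, define the \emph{marked scan} by one change in the ascending scan. At a spot of $E$, the top car of the stack parks \emph{before} the car starting there joins. The stack is nonempty at that moment by admissibility.

\begin{lemma}\label{lem:marked}
For Grassmannian $w$, the marked scan produces $w\dn\sigma(S,E)$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, the base being Lemma~\ref{lem:park}. Let $s$, $e$, $S'$, $E'$ be as in \S\,\ref{ssec:crit}. Let $u$ and $u'$ be the outcomes for $(S,E)$ and $(S',E')$.

By~\eqref{eq:se}, the cars starting strictly between $s$ and $e$ fill exactly the spots strictly between $s$ and $e$, in the same way for both pairs. The car $b$ starting at $s$ is ascending. It parks at $e$ in $u$ and at $s$ in $u'$. Let $a$ be the top of the descending stack once the car starting at $e$, if descending, has joined. It parks at $s$ in $u$ and at $e$ in $u'$. All other cars park identically.

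The descending cars between $s$ and $e$ are smaller than $a$, and the ascending ones are larger than $b$. So in computing $u'\dn S$ they keep their spots, $a$ moves to $s$, and $b$ moves to $e$. Thus $u'\dn S=u$.
\end{proof}

\begin{prop}\label{prop:pos}
For all $w$ and $k$,
\[
\pi_w\,x_{[k]}=\sum_{(S,E)\text{ admissible for }w[k]}\beta^{|E|}\,x_{S\cup E}\,\pi_{w\dn\sigma(S,E)}.
\]
\end{prop}

\begin{proof}
The monomial $x_{[k]}$ commutes with $\pi_p$ for $p\ne k$. By~\eqref{eq:right} we may therefore assume that $w$ is Grassmannian. For $w=\id$ the only admissible pair is $([k],\varnothing)$. It remains to pass from a Grassmannian $w$ with $i\in w[k]$, $i+1\notin w[k]$ to $s_iw$. Let $a$ and $b$ be the cars starting at $i$ and $i+1$ in $w$; in $s_iw$ they are exchanged.

Fix $S$ and $E$ outside $\{i,i+1\}$. This fixes $\nu=|S\cap\{i,i+1\}|$ and the values $h(l)$ for $l\ne i$, which are the same for $w$ and $s_iw$. It also fixes the ascending stack arriving at $i$, of size $h(i-1)$, and the descending stack arriving at $i+1$, of size $h(i-1)+\nu-1$. Let $p,p'$ be the top two cars of the former and $q$ the top car of the latter. Then $a<q<p'<p<b$, as far as these cars exist.

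The outcome $u$ is determined by the cars $c$ and $d$ that park at $i$ and $i+1$. We write $[c,d]$ for $\pi_u$. Interchanging $c$ and $d$ replaces $u$ by $s_iu$, since the outgoing stacks do not change. Put $X=x_i$ and $Y=x_{i+1}$. Up to a common factor in the other variables, the marked scan gives the following contributions; terms mentioning a car that does not exist are omitted.
\[
\begin{array}{c|l|l}
\nu&\text{for }w&\text{for }s_iw\\\hline
2&XY[a,q]&XY[q,a]\\
1&X[a,b]+\beta XY[a,p]+Y(1+\beta X)[p,q]&X(1+\beta Y)[a,b]+Y[b,a]+\beta XY[p,a]\\
0&(1+\beta X)[p,b]+\beta Y(1+\beta X)[p,p']&\beta X(1+\beta Y)[p,b]+(1+\beta Y)[b,p]
\end{array}
\]
For $c<d$ and $g$ symmetric in $X,Y$, we have
\[
\pi_i\,g[c,d]=g[d,c],\qquad \pi_i\,X[c,d]=X(1+\beta Y)[c,d]+Y[d,c],\qquad \pi_i\,Y(1+\beta X)[d,c]=0.
\]
The first two identities follow from~\eqref{eq:comm}. The third holds because $[d,c]=\pi_i[c,d]$ takes values symmetric in $X,Y$, and
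\begin{equation}\label{eq:kill}
\pi_i\bigl(Y(1+\beta X)g\bigr)=0.
\end{equation}
In each row of the table, these identities show that $\pi_i$ takes the left entry to the right one.
\end{proof}

Iterate Proposition~\ref{prop:pos} as in the proof of Theorem~\ref{thm:euler}. This writes $\cL_\bd$ as the sum of $\prod\beta^{|E|}x_{S\cup E}$ over the choices in Construction~\ref{con:crit}. By Lemma~\ref{lem:label}, the corresponding cell has label $\prod x_{S\cup E}$.

Each step of a chain $\sigma(S,E)$ replaces some $e$ by some $s<e$. The entries equal to the corresponding value of $t$ lie in the consecutive rows $s,\dots,e-1$, so they remain equal on the whole cell. All other entries are integers. Hence the cell has dimension $\sum|E|$.

Finally, a cell determines the union of each chain $\sigma_c$. It also determines the last set $S$ of this chain, by $|S\cap[l]|=\#\{j:y_{l,j}>c-1\}$. So it determines the pairs $(S,E)$. Theorem~\ref{thm:crit} is proved.

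\subsection{Proof of Theorem~\ref{thm:pos}}
The set in question is stable under all $\pi_i$, so the claim about $\cL_\bd$ follows from the claim about $x_{[k]}$.

The ring $\cH$ is presented by the idempotent and braid relations together with the first relation in~\eqref{eq:comm}. Reversing all products turns that relation for $c$ into the relation for $s_i(c)$. So $\cH$ has an anti-automorphism fixing $R$ and sending $\pi_w$ to $\pi_{w^{-1}}$.

\smallskip
\emph{Multiplication by $x_{[k]}$.} Applying the anti-automorphism to Proposition~\ref{prop:pos} gives
\begin{equation}\label{eq:transposed}
x_{[k]}\,\cL_{w^{-1},\lambda}=\sum_{(S,E)}\beta^{|E|}\,\pi_{u^{-1}}\bigl(x_U\,x^\lambda\bigr),\qquad U=S\cup E,\quad u=w\dn\sigma(S,E).
\end{equation}
The operators $\pi_p$ with $p\ne k$ commute with $x_{[k]}$, and those with $\lambda_p=\lambda_{p+1}$ fix $x^\lambda$. So we may assume that $w$ is minimal in its double coset. Then $w$ is Grassmannian. Moreover, for $A=w[k]$ and $\lambda_i=\lambda_{i+1}$, the condition $i+1\in A$ implies $i\in A$.

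Call $i$ \emph{bad} for $(S,E)$ if $\lambda_i=\lambda_{i+1}$, $i+1\in U$, and one of the following holds:
\begin{enumerate}
\item $i\in A$ and $i\notin S$;
\item $i\notin A$, and $i\notin U$ or $i+1\in E$.
\end{enumerate}
We match the terms that have a bad index, using the largest one.

In case (1), add $i$ to $E$ or remove it. This preserves admissibility, since $h(i-1)=h(i)+1>0$. It does not change $u$, because the car starting at $i$ is descending. The top ascending car parks at $i$ and a smaller car parks at $i+1$, so $s_iu<u$.

In case (2), let $Z$ stand for $S$ or $E$. Match the pair having $i\notin U$, $i+1\in Z$ with the pair having $i\in Z$, $i+1\in E$. Since $i,i+1\notin A$, one of them is admissible exactly when the other is. For the first pair, the car starting at $i$ stays there and a smaller car parks at $i+1$, so $s_iu<u$. For the second pair, these two cars are exchanged and the outcome is $s_iu$.

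In both cases $i$ remains bad. The badness of $i+1$ is unchanged: in case (1) nothing changes at $i+1$, and in case (2) only the condition $i+1\in U$ matters. Larger indices are unaffected, so the matching is an involution.

Since $\pi_{u^{-1}}=\pi_{u^{-1}s_i}\pi_i$, two matched terms add up to $\pi_{u^{-1}}(Y(1+\beta X)g)$ with $g$ symmetric in $X=x_i$ and $Y=x_{i+1}$. This vanishes by~\eqref{eq:kill}. In an unmatched term, $\lambda_i=\lambda_{i+1}$ and $i+1\in U$ imply $i\in U$. So $x_Ux^\lambda$ is dominant, and this term of~\eqref{eq:transposed} is $\beta^{|E|}$ times a Lascoux polynomial.

\smallskip
\emph{Multiplication by $\varphi_k$.} In the variables $z_i=x_i/(1+\beta x_i)$ we have
\[
\pi_if=\frac{z_if-z_{i+1}s_if}{z_i-z_{i+1}},
\]
which is the operator with $\beta=0$. Proposition~\ref{prop:pos} for $\beta=0$ thus gives $\pi_wz_{[k]}=\sum_{S\le w[k]}z_S\,\pi_{w\dn S}$. Multiply this by the symmetric polynomial $\prod_i(1+\beta x_i)$ and apply the anti-automorphism. We obtain
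\[
\varphi_k\,\cL_{w^{-1},\lambda}=\sum_{S\le w[k]}\pi_{(w\dn S)^{-1}}\Bigl(x^\lambda x_S\prod_{i\notin S}(1+\beta x_i)\Bigr).
\]
If $\lambda_i=\lambda_{i+1}$, $i\notin S$ and $i+1\in S$, then $s_i(w\dn S)<w\dn S$, and the term vanishes by~\eqref{eq:kill}.

In each remaining term, $S$ meets every block of equal parts of $\lambda$ in an initial segment. Let $[a,b]$ be the rest of such a block, if nonempty. Then $x^\lambda x_S$ is symmetric in $x_a,\dots,x_b$, and
\[
\prod_{i=a}^b(1+\beta x_i)=\pi_{b-1}\cdots\pi_a(1+\beta x_a).
\]
So the term equals $\pi_v\bigl(x^\lambda x_S\prod_a(1+\beta x_a)\bigr)$ for some $v$, with one factor for each such segment. All monomials in the argument are dominant. Hence the term is a nonnegative combination of Lascoux polynomials. \qed

\end{document}
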